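\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\XS}{X^{\rm slow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimal Rates of Convergence for the Slow Bond Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a continuous time random walk on $\Z$ cross the bond $\{-1,0\}$ at rate $\alpha n^{-\beta}/2$ and every other bond at rate $1/2$. Erhard, Franco and da Silva showed that its diffusive limit is the usual, the snapping out or the reflected Brownian motion, according to whether $\beta<1$, $\beta=1$ or $\beta>1$. We find the exact order of the error in this functional central limit theorem, for all $\alpha>0$ and $\beta\in[0,\infty]$. In the Prokhorov distance associated with the uniform norm on paths, it is $n^{\beta-1}\log n$ for $\beta\le 1$ and $\max\{n^{1-\beta},n^{-1}\log n\}$ for $\beta>1$. At a fixed time, the exact orders are obtained by deleting the logarithms. In particular, the Berry--Esseen rate at $\beta=1$ is $n^{-1}$, although the known bound $n^{-1/2+\delta}$ was expected to be essentially sharp.
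\end{abstract}

\maketitle

\section{Introduction}

Donsker's theorem has two classical quantitative companions. For a simple random walk run for a time $n^2$ and divided by $n$, the Berry--Esseen theorem gives an error $n^{-1}$ at a fixed time, and the theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} gives an error $n^{-1}\log n$ for the whole trajectory. Neither can be improved. Much less is known when the limit is a Brownian motion with a boundary condition.

This paper concerns the \emph{slow bond random walk}, whose rate across one bond is multiplied by $\alpha n^{-\beta}$. Erhard, Franco and da Silva \cite{EFS} proved a functional central limit theorem for it, with a phase transition at $\beta=1$. The critical limit is the \emph{snapping out Brownian motion} (SNOB) of Lejay \cite{Lejay}, also known as the Brownian motion with a hard membrane \cite{MP}. Their functional theorem carries no rate. For one-dimensional distributions they obtained the bounds $n^{\beta-1}$, $n^{-1/2+\delta}$ and $\max\{n^{-1},n^{1-\beta}\}$ in the three regimes. They suggested in \cite[Remark 2.5]{EFS} that the true critical rate is $n^{-1/2}$ up to logarithms.

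Later work has enlarged the class of models. Erhard, Franco, Jara and Pimenta \cite{EFJP} treated boundary random walks on the half-line, with fixed time rates in a metric for vague convergence. Their rate is $n^{-1}$ in some cases, including one with an elastic limit. Erhard, Franco and Muricy \cite{EFM} proved a functional limit theorem, without rates, towards the most general Brownian motion on two half-lines. We know of no improvement of the bounds of \cite{EFS} and of no rate in path space for the slow bond walk.

Here we give matching upper and lower bounds in the whole range of parameters, both in path space and at a fixed time. At $\beta=1$ the walk turns out to approach the SNOB as fast as a simple random walk approaches Brownian motion. For $0<\beta<1$ the path space rate contains a logarithm which is not caused by the lattice. It arises because each scale between $n^{\beta-1}$ and $1$ contributes an error $n^{\beta-1}$, and these errors add up.

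The argument of \cite{EFS} couples the occupation time of the origin with Brownian local time, which costs $n^{-1/2}$. We avoid that step. At a fixed time we use an image formula for the transition probabilities. For trajectories and $\beta<1$, we run the dyadic scheme of \cite{KMT} on bridges, as was done for homogeneous walks in \cite{LTF,DW}; see also \cite{Qian} for continuous time. For $\beta=1$ a small error in the local time can put a whole excursion on the wrong side of the origin. We therefore make the crossing times of the two processes \emph{equal}, and couple the pieces between crossings through a path transformation of Bertoin and Pitman \cite{BP}. The lower bound for $0<\beta<1$ comes from the event that the path is positive on a Cantor set of times.

The paper is organized as follows. Section~\ref{s2} contains the statements. Section~\ref{s3} computes the transition probabilities, and Section~\ref{s4} deduces the Berry--Esseen estimates. Section~\ref{s5} constructs the coupling of bridges. The upper and lower bounds in path space are proved in Sections~\ref{s6} and~\ref{s7}. Appendix~\ref{app} collects some standard tools.

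\section{Statement of results}\label{s2}

\textbf{Notation:} we write $a\lesssim a'$ or $a=O(a')$ if $|a|\le Ca'$, and $a\asymp a'$ if $a\lesssim a'\lesssim a$. Constants never depend on $n$, which is assumed large. The letter $B$ denotes a Brownian motion, and $\phi_t$ is the centered Gaussian density of variance $t$. The letter $S$ denotes a simple random walk with rate $1/2$ in each direction, on $\Z$ or on a translate of $\Z$, and $p_t(m)=\PP[S_t-S_0=m]$. For a path $w$ we set
\[
\osc_I w=\sup_I w-\inf_I w,\qquad \Lambda_t(w)=\max\Big\{0,-\inf_{s\le t}w_s\Big\}.
\]

Fix $\alpha>0$ and $\beta\in[0,\infty]$, and put $c=\alpha n^{-\beta}$. The \emph{slow bond random walk} $\XS$ is the nearest neighbour walk on $\Z$ that crosses $\{-1,0\}$ at rate $c/2$ and the other bonds at rate $1/2$.

The \emph{SNOB of parameter $\kappa\geq0$} lives on $\mathbb G=(-\infty,0^-]\cup[0^+,\infty)$. Its modulus is the reflected Brownian motion $B+\Lambda(B)$. Its sign changes whenever the local time $\Lambda(B)$ reaches a point of an independent Poisson process of rate $\kappa/2$. Given the modulus, the sign at time $t$ is thus the initial one with probability $(1+e^{-\kappa\Lambda_t})/2$. This is Lejay's formula, recalled in \cite[Theorem 2.1]{EFS}. The case $\kappa=0$ is the reflected Brownian motion.

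Fix $u\in\R$, reading $0$ as $0^+$, and let $X^n_t=n^{-1}\XS_{tn^2}$ with $\XS_0=\lfloor un\rfloor$. Let $Y$ start from $u$ and be
\begin{itemize}
\item the Brownian motion, if $\beta\in[0,1)$;
\item the SNOB of parameter $2\alpha$, if $\beta=1$;
\item the reflected Brownian motion, if $\beta\in(1,\infty]$.
\end{itemize}
We use the Prokhorov distance for the uniform norm, in its coupling form:
\[
\pi(X^n,Y)=\inf\Big\{\eps>0:\ \PP\Big[\sup_{0\le t\le1}|X^n_t-Y_t|>\eps\Big]\le\eps\ \text{ for some coupling}\Big\}.
\]
Our main result is the following.

\begin{theorem}[Functional CLT with optimal rate]\label{main}
For all $\alpha>0$, $\beta\in[0,\infty]$ and $u\in\R$,
\[
\pi(X^n,Y)\;\asymp\;
\begin{cases}
n^{\beta-1}\log n,&\beta\in[0,1),\\
n^{-1}\log n,&\beta=1,\\
\max\{n^{1-\beta},\,n^{-1}\log n\},&\beta\in(1,\infty].
\end{cases}
\]
\end{theorem}

The upper bounds imply \cite[Theorem 2.2]{EFS}, and give the same rates for the Prokhorov and bounded Lipschitz distances of the $J_1$-topology. The lower bounds are claimed only for $\pi$.

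At a fixed time we use the metric of \cite{EFS}. Thus $d_{\rm BL}$ is the supremum of the difference of expectations over functions with $\|f\|_\infty+\|f\|_{\rm Lip}\le1$. For $\beta\ge1$ the Lipschitz constant is computed on each half-line of $\mathbb G$ separately. Let $U$ be an independent uniform variable on $[0,1)$.

\begin{theorem}[Optimal Berry--Esseen estimates]\label{BE}
For all $\alpha>0$, $\beta\in[0,\infty]$, $u\in\R$ and $t>0$,
\[
d_{\rm BL}(X^n_t,Y_t)\;\asymp\;
\begin{cases}
n^{\beta-1},&\beta\in[0,1),\\
n^{-1},&\beta=1,\\
\max\{n^{1-\beta},\,n^{-1}\},&\beta\in(1,\infty].
\end{cases}
\]
The upper bounds are uniform in $u$, and also hold for the total variation distance $d_{\rm TV}(X^n_t+U/n,Y_t)$.
\end{theorem}

So the estimates of \cite[Theorem 2.4]{EFS} are sharp exactly when $\beta\ne1$. The critical case follows from a bound which is uniform in the strength of the bond.

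\begin{proposition}\label{unif}
There is an absolute constant $C$ with the following property. Let $c\in[0,\frac12]$, $t\ge1$ and $v\in\R$. If $\XS_0=\lfloor v\rfloor$ and $Z$ is the SNOB of parameter $2c$ started from $v$, then
\[
d_{\rm TV}(\XS_t+U,\,Z_t)\le Ct^{-1/2}.
\]
\end{proposition}

\begin{remark}\rm
After rescaling, this says that for every $\beta>0$ the law of $X^n_t$ is within $O(n^{-1})$ of that of the SNOB of parameter $2\alpha n^{1-\beta}$. The slower rates in Theorem~\ref{BE} come only from replacing this parameter by $\infty$ or by $0$.
\end{remark}

\section{An expression for the transition probabilities}\label{s3}

From now on we work with $X=\XS+\frac12$, which lives on $\Z+\frac12$ and has symmetric rates about the origin. By this symmetry we may assume that $u\geq0$ and that $X$ starts from $x>0$ with $|x-un|\le\frac12$. The shift by $1/(2n)$ is negligible in all our bounds except the lower bound $n^{-1}$ of Theorem~\ref{BE}, which we prove directly for $X^n$.

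Let $q_t(x,y)$ be the transition probabilities of $X$, and set
\[
b=1-2c,\qquad g=\max\{1,1/c\},\qquad d_t(j)=p_t(j)-p_t(j+1).
\]
The next formula is an instance of the method of images. Laplace transforms of such kernels are familiar in the physics literature, see \cite{KG}.

\begin{proposition}\label{kernel}
For every $c\ge0$ and $x,y\in\Z+\frac12$,
\begin{equation}\label{q}
q_t(x,y)=p_t(x-y)+\sgn(xy)\,r_t(|x|+|y|),
\end{equation}
where $r_t(m)=(1-c)\sum_{k\ge0}b^kd_t(m+k)$.
\end{proposition}

\begin{proof}
The series converges because $p_t$ decays faster than exponentially. Take $x>0$. Both functions $v^\pm(y)=p_t(y-x)\pm r_t(x\pm y)$ solve the discrete heat equation on the whole lattice. The function equal to $v^+$ for $y>0$ and to $v^-$ for $y<0$ is bounded on compact time intervals, and has initial value $\mathbf 1_{\{x\}}$. It solves the forward equation of $X$ provided that
\[
v^+(-\tfrac12)-v^+(\tfrac12)=c\big[v^-(-\tfrac12)-v^+(\tfrac12)\big]=v^-(-\tfrac12)-v^-(\tfrac12).
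\]
With $m=x-\frac12$, the outer terms both equal $r_t(m)-r_t(m+1)-d_t(m)$, and the middle one equals $-c[d_t(m)+2r_t(m+1)]$. They agree because $r_t(m)-br_t(m+1)=(1-c)d_t(m)$. Uniqueness of bounded solutions finishes the proof.
\end{proof}

For $c\le\frac12$, let $G$ be an integer valued random variable with $\PP[G>k]=(1-c)b^k$ for $k\geq0$; if $c=0$, then $G=\infty$. Then
\begin{equation}\label{G}
r_t(m)=p_t(m)-\E\,p_t(m+G)\;\ge\;0,\qquad m\ge1.
\end{equation}

The SNOB has a parallel formula. For a Brownian motion from $v\ge0$, the modulus and the local time at time $t$ have joint density $-2\phi_t'(v+w+l)$ on $\{w>0,\,l>0\}$. Integrating against $(1-e^{-\kappa l})/2$ gives the density of the SNOB on the opposite half-line, and subtracting this from the reflected kernel gives the rest. The transition density is therefore
\begin{equation}\label{snob}
\phi_t(v-w)+\sgn(vw)\big[\phi_t(|v|+|w|)-\E\,\phi_t(|v|+|w|+\mathcal E)\big],
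\end{equation}
where $\mathcal E$ is exponential of rate $\kappa$.

\begin{lemma}\label{rel}
Let $c>0$. There is $\eps_0\in(0,1]$ such that, for $t\ge1$,
\begin{align}
\sum_{m\ge1}|r_t(m)|&\lesssim g\,t^{-1/2},\label{l1}\\
|q_t(x,y)-p_t(x-y)|&\lesssim g\,\frac{|x-y|+\sqrt t}{t}\,p_t(x-y)\quad\text{if }|x-y|\le\eps_0t.\label{ratio}
\end{align}
The constants and $\eps_0$ depend only on $\max\{c,1\}$.
\end{lemma}

\begin{proof}
Put $m=|x|+|y|$ and $m_0=|x-y|\le m$. If $c=1$ then $r_t=0$. If $c<1$ then $(1-c)\sum_k|b|^k\le g$. Hence \eqref{l1} follows by telescoping, and \eqref{ratio} follows from Lemma~\ref{srw}(b).

If $c>1$ then $b<-1$, and $\sum_{j\in\Z}b^jp_t(j)=\exp\{t(\frac{b+1/b}2-1)\}\le e^{-2t}$. Completing the series for $r_t$ to a sum over $k\in\Z$, we get
\[
|r_t(m)|\lesssim|b|^{-m}e^{-2t}+\sum_{k\ge1}|b|^{-k}|d_t(m-k)|.
\]
Since $\sum_{j\in\Z}|d_t(j)|=2p_t(0)$, this gives \eqref{l1}. By Lemma~\ref{srw}(b) and the identity $d_t(-j-1)=-d_t(j)$,
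\[
|d_t(m-k)|\lesssim\frac{m_0+\sqrt t}t\,p_t\big((m_0-k)^+\big)\le\frac{m_0+\sqrt t}t\,e^{km_0/t}p_t(m_0).
\]
Choose $\eps_0$ with $e^{\eps_0}<|b|$. Since $p_t(m_0)\gtrsim t^{-1/2}e^{-t}$ for $m_0\le t$, we obtain \eqref{ratio}.
\end{proof}

\section{CLT for a fixed time and Berry--Esseen estimates}\label{s4}

\begin{proof}[Proof of Proposition~\ref{unif}]
Suppose $c>0$, and let $\mathcal E$ have rate $2c$. The variable $\mathcal E'=2c\,\mathcal E/|\log b|$ satisfies
\[
\E|\mathcal E-\mathcal E'|=\frac1{2c}-\frac1{|\log(1-2c)|}\le1.
\]
We can realize $G$ as $\lfloor\mathcal E'\rfloor$ plus an independent Bernoulli$(\frac12)$ variable. Then $\E|G-\mathcal E|\le2$.

The density of $\XS_t+U$ at $w$ is $q_t(\lfloor v\rfloor+\frac12,\lfloor w\rfloor+\frac12)$. We compare it term by term with \eqref{snob}, using \eqref{q} and \eqref{G}. By Lemma~\ref{srw}(d), replacing $p_t$ by $\phi_t$ costs $O(t^{-1/2})$ in $L^1(dw)$. Moving the argument of $\phi_t$ by at most $a$ costs at most $2a\|\phi_t'\|_{L^1}\le2at^{-1/2}$. The arguments to be compared differ by at most $1+|G-\mathcal E|$, which proves the claim. For $c=0$ the terms containing $G$ and $\mathcal E$ are absent.
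\end{proof}

\begin{proof}[Proof of Theorem~\ref{BE}]
\textbf{Upper bounds.} Adding $U/n$ moves $X^n_t$ by at most $1/n$, within the same half-line. So it suffices to bound $d_{\rm TV}$. For $\beta=1$, apply Proposition~\ref{unif} at time $tn^2$ and rescale. For $\beta>1$, note in addition that the SNOB of parameter $2\alpha n^{1-\beta}$ changes sign before time $t$ with probability at most $\alpha n^{1-\beta}\E\Lambda_t(B)\lesssim n^{1-\beta}$. For $\beta<1$, \eqref{l1} gives $d_{\rm TV}(X_{tn^2},S_{tn^2})\lesssim g/n\asymp n^{\beta-1}$, and we compare $S$ with $B$ as in the previous proof.

\textbf{Lower bounds.} The function $f=\operatorname{dist}(\cdot,n^{-1}\Z)$ vanishes at $X^n_t$, while $\E f(Y_t)\gtrsim n^{-1}$. This settles $\beta\in\{0,1\}$ and $\beta\ge2$.

For the other cases, recall that $p_{tn^2}(m)\asymp n^{-1}$ when $|m|\lesssim n$. Let $m_1=x+n+\frac12$. If $0<\beta<1$, take $f(y)=\min\{y^+,1\}$. By \eqref{q} and \eqref{G},
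\[
\E f\Big(\frac{X_{tn^2}}n\Big)-\E f\Big(\frac{S_{tn^2}}n\Big)\ge\sum_{m\ge m_1}r_{tn^2}(m)=(1-c)\sum_{k\ge0}b^kp_{tn^2}(m_1+k)\gtrsim\frac gn.
\]
Replacing $S$ by $B$ costs only $O(n^{-1})$. If $1<\beta<\infty$, then
\begin{equation}\label{cross}
\PP[X_{tn^2}<-n]=\sum_{m\ge m_1}\E\,p_{tn^2}(m+G)\gtrsim\PP[G\le n]\gtrsim n^{1-\beta}.
\end{equation}
Since $Y_t\ge0$, the test function $\min\{y^-,1\}$ concludes the proof.
\end{proof}

\section{Strong approximation of bridges}\label{s5}

\begin{proposition}\label{bridge}
Let $c>0$ and $A\ge1$. There is $C$, depending only on $A$ and $\max\{c,1\}$, such that the following holds for $T\ge C$, $0<t\le T$ and any starting point. One can construct $X$ together with a Brownian bridge $W$ from $0$ to $0$ of length $t$, independent of $X_t$, so that
\[
\PP\Big[\sup_{s\le t}\big|X_s-X_0-\tfrac st(X_t-X_0)-W_s\big|>Cg\log T\Big]\le T^{-A}.
\]
\end{proposition}

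\begin{proof}
Put $\ell=\log T$ and $t_0=C_0g^2\ell$, where $C_0\geq1$ will be chosen large. Jumps across the slow bond do not change $|X|$. Hence $|X|$ has the law of $|S|$, with $S$ on $\Z+\frac12$, as observed in \cite[Section 4]{EFS}. Also, for any interval $I$,
\begin{equation}\label{fold}
\osc_IX\le2\osc_I|X|+1.
\end{equation}
If $t<t_0$, then by Lemma~\ref{srw}(c) and its Gaussian analogue, both $X$ and $W$ oscillate by $O(g\ell)$ outside an event of probability $T^{-A}$. So assume $t\ge t_0$. Call \emph{windows} the dyadic subintervals of $[0,t]$ of length at least $t_0$. They have generations $0,\dots,j_*$, with $2^{j_*}\le T$.

\medskip\noindent\textbf{Step 1: a good event.} We claim that there is $K=K(A)\geq1$ such that, with probability at least $1-T^{-A-1}$, every chain of windows $I_0\supset\dots\supset I_{j_*}$, one from each generation, satisfies
\begin{equation}\label{good}
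\sum_j\frac{(\osc_{I_j}X)^2}{|I_j|}\le K\ell.
\end{equation}
By \eqref{fold}, it suffices to prove this for $S$. By Theorem~\ref{kmt} and the bound $\sum_j\ell^2/|I_j|\le2\ell$, it then suffices to prove it for $B$.

Let $O_j$ be the oscillation of $B$ on $I_j\setminus I_{j+1}$, divided by the square root of the length of that interval, with $I_{j_*+1}=\emptyset$. The $O_j$ are i.i.d.\ with Gaussian tails, and
\[
|I_j|^{-1/2}\osc_{I_j}B\le\sum_{i\ge j}2^{-(i-j)/2}O_i.
\]
By Young's inequality, the sum in \eqref{good} for $B$ is at most $12\sum_jO_j^2$. Chernoff's bound and a union bound over at most $T$ chains prove the claim.

\medskip\noindent\textbf{Step 2: construction.} Reveal $X_t$, and then the values of $X$ at the midpoints of the windows of generations below $j_*$, one generation after another. Consider such a window $I$, of length $2s$, at whose endpoints $X$ equals $x$ and $y$. Let $z$ be the midpoint value, and set
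\[
\sigma^2=\frac s2,\qquad\delta=\frac{y-x}\sigma,\qquad\zeta_I=\frac1\sigma\Big(z-\frac{x+y}2\Big).
\]
Given what was revealed before, $\zeta_I$ has a law $\mu$ on a lattice of mesh $1/\sigma$, with weights $q_s(x,z)q_s(z,y)/q_{2s}(x,y)$. Let $\bar\Phi$ be the standard Gaussian tail. Using an independent uniform variable $U_I$, define $N_I$ by
\[
\bar\Phi(N_I)=\mu((\zeta_I,\infty))+U_I\,\mu(\{\zeta_I\}).
\]
The $N_I$ are independent standard Gaussians, independent of $X_t$. Build $W$ by L\'evy's construction, with midpoint displacement $\sigma N_I$ on $I$ and with independent bridges on the windows of generation $j_*$.

\medskip\noindent\textbf{Step 3: the error in one window.} We show that, on the event \eqref{good},
\begin{equation}\label{quant}
\sigma|N_I-\zeta_I|\lesssim g\,(1+\zeta_I^2+\delta^2)\lesssim g\Big(1+\frac{(\osc_IX)^2}{|I|}\Big).
\end{equation}
On that event, $|\zeta_I|$ and $|\delta|$ are at most $\Theta_0=2\sqrt{K\ell}$. Let $\Theta=K'\sqrt\ell$, with $K'$ large in terms of $K$. Given a small $\eps>0$, take $C_0$ so large that $g\Theta/\sigma\le\eps$. The implicit constants in this step do not depend on $K$, $K'$, $\eps$ or $C_0$.

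First, \eqref{ratio} and Lemma~\ref{srw}(b) give $q_{2s}(x,y)\gtrsim T^{-1/2}e^{-\delta^2/4}\geq T^{-1/2-K}$. Next, \eqref{fold} and Lemma~\ref{srw}(c) give $\PP_x[|X_s-x|>\sigma\Theta/2]\le2e^{-\Theta^2/800}$. Hence, for $K'$ large,
\begin{equation}\label{far}
\mu(|\zeta|>\Theta)+\bar\Phi(\Theta)\le T^{-1}\bar\Phi(\Theta_0).
\end{equation}

For $|\zeta|\le\Theta$, \eqref{ratio} lets us replace both factors $q_s$ by $p_s$, at the price of a factor $\exp O(g(1+|\zeta|+|\delta|)/\sigma)$. Write $D=y-x$, $w=\sigma\zeta$ and $\nu(w)=p_s(\frac D2+w)p_s(\frac D2-w)$. By Lemma~\ref{srw}(a),
\begin{align*}
\log\frac{\nu(w)}{\nu(w+1)}&=\arsinh\frac{D/2+w}s-\arsinh\frac{D/2-w}s+O\Big(\frac1s\Big)\\
&=\frac{2w}s+O\Big(\frac1s+\frac{|w|(D^2+w^2)}{s^3}\Big).
\end{align*}
Summing over $w$, we find a normalizing constant $Z_0$ such that, for lattice points $|\zeta|\le\Theta$,
\begin{equation}\label{loc}
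\mu(\{\zeta\})=\frac{Z_0}{\sigma\sqrt{2\pi}}\,e^{-\zeta^2/2+O(\eta(\zeta))},
\end{equation}
where
\[
\eta(\zeta)=\frac g\sigma(1+|\delta|)(1+|\zeta|)+\frac{\zeta^2(\zeta^2+\delta^2)}{\sigma^2}.
\]

Let $0\le\zeta\le\Theta_0$, and sum \eqref{loc} over the lattice points $\zeta+v\le\Theta$ with $v\geq0$, or with $v>0$. The error in replacing the sum by an integral is absorbed in $\eta$. For $0\le v\le\Theta$ we have
\[
\eta(\zeta+v)\le16\big(\eta(\zeta)+\eta(v)\big),\qquad\eta(v)\lesssim\eps(1+v^2),\qquad\eta(v)\lesssim\eta(0)(1+v^4).
\]
Let $V$ be the overshoot of a standard Gaussian conditioned to exceed $\zeta$. It is stochastically smaller than the modulus of a standard Gaussian. So, for $\eps$ small, \eqref{far} and $T^{-1}\le\eta(0)\lesssim\eps$ give
\[
\E\big[e^{O(\eta(V))};\,V\le\Theta-\zeta\big]=1+O(\eta(0)).
\]
The sum is therefore $Z_0\bar\Phi(\zeta)e^{O(\eta(\zeta))}$, and the same holds for left tails. Taking $\zeta=0$ and using \eqref{far} shows that $Z_0=e^{O(\eta(0))}$. Consequently, $\mu([\zeta,\infty))$ and $\mu((\zeta,\infty))$ are both of the form $\bar\Phi(\zeta)e^{O(\eta(\zeta))}$.

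If $\zeta=\zeta_I\ge0$, it follows that
\[
|\log\bar\Phi(N_I)-\log\bar\Phi(\zeta)|\lesssim\eta(\zeta)\lesssim\eps(1+\zeta)^2.
\]
On $[(\zeta-1)/2,\infty)$, the derivative of $-\log\bar\Phi$ is at least a constant times $1+\zeta$. For $\eps$ small, this forces $|N_I-\zeta|\lesssim\eta(\zeta)/(1+\zeta)$, which implies \eqref{quant} because $\zeta\le\sigma$. The case $\zeta_I<0$ is symmetric.

\medskip\noindent\textbf{Step 4: conclusion.} At the endpoints of the windows, the difference to be estimated is $\sum_I\sigma_I(\zeta_I-N_I)$ times the tent function of height one on $I$. At any given time only one chain contributes. By \eqref{good} and \eqref{quant}, the difference is $O(g\ell)$.

On a window of generation $j_*$, the walk oscillates by at most $\sqrt{2Kt_0\ell}=O(g\ell)$. The independent bridges on these windows are all $O(g\ell)$, outside an event of probability $T^{-A-1}$. This finishes the proof.
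\end{proof}

\section{Upper bounds in path space}\label{s6}

We work before rescaling, on the time interval $[0,n^2]$.

\subsection{The case $\beta\in[0,1)$}
Apply Proposition~\ref{bridge} with $t=T=n^2$. By the total variation bound in Theorem~\ref{BE}, we can couple $X_T$ with a Gaussian variable $B_T$ of mean $un$ and variance $T$, so that $|X_T-B_T|\le1$ outside an event of probability $O(g/n)$. We draw $B_T$ from its conditional law given $X_T$, so it is independent of $W$. Then $un+\frac sT(B_T-un)+W_s$ is a Brownian motion. It stays within $O(g\log n)$ of $X$, outside an event of probability $O(g/n)$. Since $g\asymp n^\beta$, this is the desired bound.

\subsection{The case $\beta\in(1,\infty]$}
For $c\le1$, the walk can be built in the same way as the SNOB. Take $S$ on $\Z$, and put $R=S+\Lambda(S)$ and $|X|=R+\frac12$. Call a step of $S$ \emph{suppressed} if it increases $\Lambda(S)$. At each suppressed step, change the sign of $X$ independently with probability $c$.

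The probability of a change of sign before time $n^2$ is at most $c\,\E\Lambda_{n^2}(S)\lesssim n^{1-\beta}$. The map $w\mapsto w+\Lambda(w)$ is $2$-Lipschitz in the uniform norm, so Theorem~\ref{kmt} gives the bound.

\subsection{The case $\beta=1$}
Now $c=\alpha/n$, and we compare $X$ with the SNOB of parameter $2c$. A \emph{discrete piece} is the pair $(\tau,(R_s)_{s<\tau})$, where $\tau$ is the first change of sign in the construction above. A \emph{continuous piece} is defined likewise from the modulus of the SNOB. For a path $w$ on $[0,t]$, put
\[
M(w)=-\inf_{[0,t]}w,\qquad(\Gamma w)_s=w_s-\min\Big\{0,\ \max\Big(\inf_{[0,s]}w,\ \inf_{[s,t]}w\Big)\Big\}.
\]
In the uniform norm, $M$ is $1$-Lipschitz and $\Gamma$ is $2$-Lipschitz. For the Brownian bridge from $0$ to $0$, this transformation is due to Bertoin and Pitman \cite{BP}. We prove the version that we need.

\begin{lemma}\label{piece}
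Let $H$ be bounded and measurable. For a discrete piece started from an integer $a\ge0$,
\begin{equation}\label{dp}
\E H(\tau,R)=\frac c2\int_0^\infty\sum_{i=0}^1\E_a\big[(1-c)^{2M(S)-i}H(t,\Gamma S);\,S_t=-i\big]\,dt.
\end{equation}
For a continuous piece started from $v\ge0$,
\begin{equation}\label{cp}
\E H(\tau,R)=c\int_0^\infty\phi_t(v)\,\E\big[e^{-2cM(W^v)}H(t,\Gamma W^v)\big]\,dt,
\end{equation}
where $W^v$ is a Brownian bridge from $v$ to $0$ of length $t$.
\end{lemma}

\begin{proof}
Suppressed steps occur at rate $\frac12$ while $R=0$. So the left side of \eqref{dp} equals
\[
\frac c2\int_0^\infty\E_a\big[(1-c)^{\Lambda_t(S)}H(t,R);\,R_t=0\big]\,dt.
\]
Take a path with $R_t=0$ and with $k$ suppressed steps. Write $k=2M-i$ with $i\in\{0,1\}$, and turn the last $M-i$ suppressed steps into upward steps. The new path is $S'=R-\Lambda'$, where $\Lambda'$ first increases to $M$ and then decreases to $i$, and moves only when $R=0$. Hence $S'_t=-i$, $M(S')=M$ and $\Gamma S'=R$.

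This map is a bijection onto the paths ending in $\{0,-1\}$. Its inverse reverses the steps by which $S'$ leaves the levels $-M,\dots,-i-1$ for the last time. It preserves the jump times, and therefore the measure. This proves \eqref{dp}.

For \eqref{cp}, apply \eqref{dp} with $c/N$ and $a=\lfloor vN\rfloor$, rescale diffusively, and let $N\to\infty$. It suffices to consider $H$ bounded, continuous, and supported on a compact set of durations in $(0,\infty)$. The left side converges by Donsker's theorem, since $\tau$ is the hitting time of an independent geometric level. The right side converges by the local CLT and the convergence of bridges.
\end{proof}

\begin{lemma}\label{couple}
Suppose $|a-v|\le1$ and $0\le v\le un$. The discrete piece from $a$ and the continuous piece from $v$ can be coupled so that, with probability $1-O(n^{-1}\log n)$, they have the same duration and are at uniform distance $O(\log n)$.
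\end{lemma}

\begin{proof}
Let $T=n^4$. For each $t\le T$, apply Proposition~\ref{bridge} to the simple random walk from $a$, with $A=2$. The construction there is measurable in $t$. Let $\mathcal G_t$ be the event that the bound of that proposition holds, and put $W^v_s=v(1-s/t)+W_s$.

On $\mathcal G_t\cap\{S_t=-i\}$ we have $\sup|S-W^v|\le C\log n$, so $\Gamma S$ and $\Gamma W^v$ are within $2C\log n$. Set
\[
c'=-\log(1-c),\qquad\theta=(1-c)^{2C\log n},\qquad\omega=\theta\,e^{-2c'M(W^v)}.
\]
On that event $\omega\le(1-c)^{2M(S)-i}$, and we always have $\omega\le e^{-2cM(W^v)}$. Define a measure $Q$ on pairs of pieces of equal duration by
\[
Q(H)=\frac c2\int_0^T\sum_{i=0}^1\min\Big\{1,\frac{\phi_t(v)}{p_t(a+i)}\Big\}\,\E\big[\omega\,H(t,\Gamma S,\Gamma W^v);\,\mathcal G_t,\ S_t=-i\big]\,dt.
\]
Its first marginal is dominated by \eqref{dp}. Since $W$ is independent of $S_t$, its second marginal is dominated by \eqref{cp}. So some coupling of the two pieces dominates $Q$, and it remains to estimate the mass of $Q$. Using independence again,
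\[
Q(1)\ge c\int_0^T\phi_t(v)\,\E[\omega]\,dt-\frac c2\sum_{i=0}^1\int_0^T|p_t(a+i)-\phi_t(v)|\,dt-cT^{-1}.
\]

By \eqref{cp}, the first term equals $\theta\,(c/c')\,\PP[\tau'\le T]$. Here $\tau'$ is the time that a Brownian motion needs to descend by $v$ plus an independent exponential variable of rate $c'$. Thus $\PP[\tau'>T]\le(v+1/c')/\sqrt T\lesssim n^{-1}$, and the first term is $1-O(n^{-1}\log n)$.

In the second term, the integrand is $O(t^{-1/2})$ for $t\le1$. For $t\ge1$ it is $O(t^{-1})$, by Lemma~\ref{srw}(d) and $\|\phi_t'\|_\infty\lesssim t^{-1}$. So this term is $O(c\log T)=O(n^{-1}\log n)$.
\end{proof}

By the strong Markov property, both processes are concatenations of independent pieces with alternating signs, and all pieces but the first start from $0$. Take independent pairs of pieces, each coupled as in Lemma~\ref{couple}. Let $\mathcal N$ be the number of continuous pieces that begin by time $n^2$.

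By scaling, each continuous piece lasts longer than $n^2$ with probability bounded away from zero. Hence $\E\mathcal N\lesssim1$. The event $\{\mathcal N\ge j\}$ is independent of the $j$-th pair. So the probability that one of the first $\mathcal N$ couplings fails is $O(n^{-1}\log n)$. If none fails, the two processes change sign at the same times and stay within $O(\log n)$ on $[0,n^2]$. This proves the upper bound for $\beta=1$.

\section{Lower bounds in path space}\label{s7}

\subsection{The bounds $n^{-1}\log n$ and $n^{1-\beta}$}
The first bound holds for every $\beta$, by the large deviation argument that shows the optimality of KMT, cf.\ \cite[Chapter 2]{CR}. Fix a small $\eps>0$, and let $k=\lceil\eps\log n\rceil$ and $s=\frac{\eps^2}{32}\log n$. The probability that $X$ makes exactly $k$ jumps in $[0,s]$, all away from the origin, is at least
\[
e^{-(1+c)s}\frac{(s/2)^k}{k!}\ge e^{-(1+c)s}\Big(\frac s{2k}\Big)^k\ge n^{-1/2}.
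\]
In all three regimes, $|Y|$ is a reflected Brownian motion. Therefore
\[
\PP\big[|Y_{s/n^2}|-|Y_0|\ge k/(2n)\big]\le2e^{-k^2/(8s)}\le2n^{-4}.
\]
Under any coupling, the rescaled paths are thus at distance more than $k/(4n)$ with probability at least $n^{-1/2}/2$. So $\pi(X^n,Y)\gtrsim n^{-1}\log n$.

For $1<\beta<\infty$, \eqref{cross} with $t=1$, together with $Y_1\ge0$, gives $\pi(X^n,Y)\gtrsim n^{1-\beta}$. Only the range $0<\beta<1$ remains.

\subsection{The case $\beta\in(0,1)$}
Carry out $k_*$ stages of the middle thirds construction on $[\frac12,1]$, and let $\mathcal K$ be the set of endpoints of the $2^{k_*}$ remaining intervals. For $0\le k<k_*$, a \emph{gap of generation $k$} is the middle third of an interval of stage $k$. The endpoints of a gap are consecutive points of $\mathcal K$. Put
\[
F(w)=\min_{s\in\mathcal K}w_s,\qquad\lambda_k=\sqrt{3^{-k}/2}.
\]
The next lemma says that, at every scale, Brownian motion has a fair chance of dipping below its minimum over $\mathcal K$.

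\begin{lemma}\label{cantor}
There is an absolute constant $\theta_0>0$ such that, for $0\le k<k_*$,
\[
\PP\Big[\inf_JB\le F(B)-\lambda_k\ \text{ for some gap $J$ of generation $k$}\Big]\ge\theta_0.
\]
\end{lemma}

\begin{proof}
Let $I=[t_1,t_4]$ be an interval of stage $k$, with middle third $J=[t_2,t_3]$, and write $\lambda=\lambda_k=\sqrt{|I|}$. Let $\mathcal M_I$ be the event that the almost surely unique minimizer of $B$ over $\mathcal K$ lies in $I$. Define
\begin{align*}
\psi_-(z)&=\PP[B_s-B_{t_1}>-z\ \text{ for all }s\in\mathcal K,\ s<t_1],\\
\psi_+(z)&=\PP[B_s-B_{t_4}>-z\ \text{ for all }s\in\mathcal K,\ s>t_4].
\end{align*}
Given the increments of $B$ in $I$, the probability of $\mathcal M_I$ is $\psi_-(z_-)\psi_+(z_+)$, where
\[
z_-=B_{t_1}-\min_{\mathcal K\cap I}B,\qquad z_+=B_{t_4}-\min_{\mathcal K\cap I}B.
\]
The functions $\psi_\pm$ are nondecreasing, so Lemma~\ref{psi} gives $\psi_\pm(z)\le(1+z/\lambda)\psi_\pm(\lambda)$. Since $z_\pm\le\osc_IB$, we get
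\[
\PP[\mathcal M_I]\lesssim\psi_-(\lambda)\psi_+(\lambda).
\]
Now consider the event
\[
\mathcal D_I=\Big\{\min(B_{t_1},B_{t_4})\ge B_{t_2}+\lambda,\quad\inf_JB\le\inf_{I\setminus J}B-\lambda\Big\}.
\]
It depends only on the increments in $I$, and by scaling its probability is a positive absolute constant. On $\mathcal D_I$ we have $z_\pm\ge\lambda$, because $t_2\in\mathcal K$. Hence
\[
\PP[\mathcal D_I\cap\mathcal M_I]\gtrsim\psi_-(\lambda)\psi_+(\lambda)\gtrsim\PP[\mathcal M_I].
\]
On $\mathcal D_I\cap\mathcal M_I$ we have $\inf_JB\le F(B)-\lambda$. The events $\mathcal M_I$ partition the probability space, so summing over $I$ proves the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let
\[
h=\lfloor1/c\rfloor,\qquad\eps=h/n\asymp n^{\beta-1},\qquad k_*=\lfloor\log_3(1/\eps)\rfloor\asymp\log n.
\]
There are at most $n$ gaps, and $\lambda_k\ge\eps$ for all $k<k_*$. The number $\theta=\PP[G>2h]=(1-c)b^{2h}$ is bounded away from zero. By \eqref{G},
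\[
r_t(m)\ge\theta\,[p_t(m+1)-p_t(m+2h+1)].
\]
By \eqref{q} and the reflection principle for $S$ on $\Z+\frac12$, this means that, for $x,y>0$,
\[
q_t(x,y)\ge\PP_x[S_t=y]+\theta\,\PP_x\Big[S_t=y,\ -h<\inf_{[0,t]}S<0\Big].
\]

Let $\tilde X$ and $\tilde S$ be the diffusive rescalings of $X$ and $S$, with the same starting point. Multiply the last inequality along the consecutive times of $n^2(\{0\}\cup\mathcal K)$, and sum over positive positions. All terms in the expansion are nonnegative. Keeping the term of order zero in $\theta$, and the terms of order one attached to gaps, we obtain
\[
\PP[F(\tilde X)>0]\ge\PP[F(\tilde S)>0]+\theta\sum_J\PP\Big[F(\tilde S)>0,\ -\eps<\inf_J\tilde S<0\Big].
\]
Since $\beta>0$, Theorem~\ref{kmt} couples $\tilde S$ with a Brownian motion $B$ from $u$ at distance less than $\eps/4$, outside an event of probability $n^{-3}$. Up to an error $O(n^{-2})$, the right side is therefore at least
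\begin{equation}\label{sumJ}
\PP[F(B)>\eps]+\theta\sum_J\PP\Big[\inf_JB\le F(B)-\eps,\ -\tfrac34\eps<\inf_JB<-\tfrac14\eps\Big].
\end{equation}

The variable $B_{1/2}$ is independent of the increments of $B$ on $[\frac12,1]$. Its density is bounded above, and bounded below on compact sets. In particular, $F(B)$ has a density bounded by an absolute constant. Choose $L$ with $\PP[\osc_{[1/2,1]}B>L]\le\theta_0/2$. Conditioning on the increments and applying Lemma~\ref{cantor} to each generation, we see that the sum in \eqref{sumJ} is at least a constant times
\[
\eps\sum_J\PP\Big[\inf_JB\le F(B)-\eps,\ \osc_{[1/2,1]}B\le L\Big]\ge\eps\,k_*\,\frac{\theta_0}2.
\]
As $k_*\to\infty$, it follows that
\[
\PP[F(\tilde X)>0]-\PP[F(B)>0]\gtrsim\eps k_*.
\]
On the other hand, $F$ is $1$-Lipschitz. So for every $\rho>\pi(\tilde X,B)$,
\[
\PP[F(\tilde X)>0]\le\PP[F(B)>-\rho]+\rho\le\PP[F(B)>0]+C\rho.
\]
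Thus $\pi(\tilde X,B)\gtrsim\eps k_*\asymp n^{\beta-1}\log n$, and Theorem~\ref{main} is proved.\qed

\appendix
\section{Auxiliary tools}\label{app}

Part (a) of the first lemma is a classical bound for ratios of Bessel functions \cite{Amos}.

\begin{lemma}\label{srw}
For $t\ge1$, the following hold with absolute constants.
\begin{enumerate}
\item[(a)] For $m\in\Z$, $\ \arsinh\frac mt\le\log\frac{p_t(m)}{p_t(m+1)}\le\arsinh\frac{m+1}t$.
\item[(b)] For $0\le k\le m$, $\ p_t(m-k)\le e^{km/t}p_t(m)$. For $j\ge m\geq 0$, $\ 0\le d_t(j)\lesssim\frac{m+\sqrt t}t\,p_t(m)$.
\item[(c)] For $0\le\lambda\le t$, $\ \PP[\osc_{[0,t]}S>\lambda]\le2e^{-\lambda^2/(16t)}$.
\item[(d)] $\sup_m|p_t(m)-\phi_t(m)|\lesssim t^{-3/2}$, $\ \sum_m|p_t(m)-\phi_t(m)|\lesssim t^{-1/2}$, and $p_t(0)\asymp t^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the law of a difference of independent Poisson variables, $p_t$ is log-concave. So $a_m=p_t(m)/p_t(m+1)$ is nondecreasing. Differentiating the generating function gives $a_{m-1}-1/a_m=2m/t$. Hence $2m/t\le a_m-1/a_m\le2(m+1)/t$, which is (a).

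The first part of (b) follows by summation. By (a), we also have $0\le d_t(j)\le(j+1)p_t(j)/t$ for $j\geq0$, and $(j+1)p_t(j)$ decreases for $j\ge2\sqrt t$. This gives the second part.

Part (c) is Doob's inequality for $e^{\pm\xi S}$, with $\xi=\lambda/(4t)$ and $\cosh\xi-1\le\xi^2$.

The first bound in (d) follows from Fourier inversion, by comparing $e^{-t(1-\cos\xi)}$ with $e^{-t\xi^2/2}$. It gives the third. It also gives the second, with (c) used for $|m|>t$.
\end{proof}

\begin{theorem}[\cite{KMT}]\label{kmt}
For every $A>0$ there is $C$ such that, for every $T\ge2$, one can couple $S$ and $B$ with the same starting point so that
\[
\PP\Big[\sup_{t\le T}|S_t-B_t|>C\log T\Big]\le T^{-A}.
\]
\end{theorem}

This is the KMT theorem for the i.i.d.\ increments $S_k-S_{k-1}$, combined with Poisson and Gaussian tail bounds between integer times.

The last lemma is an instance of the variation diminishing property of the Gaussian kernel \cite{Karlin}.

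\begin{lemma}\label{psi}
Let $\mathcal T\subset(0,\infty)$ be finite, and let $\psi(z)=\PP_z[B_s>0\text{ for all }s\in\mathcal T]$. Then $\psi(z)/z$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal T|$; the empty set gives $\psi=1$. Let $s=\min\mathcal T$. Then $\psi(z)=\int_0^\infty\phi_s(z-y)\tilde\psi(y)\,dy$, where $\tilde\psi$ corresponds to a smaller set.

Fix $0<z_0<z$ and put $\gamma=\psi(z_0)/z_0>0$. By the induction hypothesis, $f(y)=\tilde\psi(y)\mathbf 1_{\{y>0\}}-\gamma y$ is nonnegative to the left of some $y_0$ and nonpositive to its right. The ratio $\varrho(y)=\phi_s(z-y)/\phi_s(z_0-y)$ is increasing. Hence
\[
\psi(z)-\gamma z=\int\phi_s(z-y)f(y)\,dy\le\varrho(y_0)\int\phi_s(z_0-y)f(y)\,dy=0.\qedhere
\]
\end{proof}

\end{document}
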